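\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{maina}{Theorem A}
\newtheorem*{mainb}{Theorem B}
\newtheorem*{mainc}{Theorem C}

\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Realization and splitting of Poincar\'e duality complexes]{A short proof of the realization and splitting theorems for Poincar\'e duality complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bleile, Bokor and Hillman proved Turaev's conjectures on the realization and splitting of $PD_n$-complexes with $(n-2)$-connected universal cover. We give simpler proofs, by letting the coefficient module vary. The necessity of Turaev's condition becomes an instance of Yoneda's lemma, and its sufficiency follows on comparing two exact sequences and shifting dimension. We need neither a computation with a diagonal approximation nor the symmetry of the cap product. The same method yields the homotopy classification and the splitting theorem.

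We also give a short proof of their theorem on even-dimensional complexes with virtually free fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

A Poincar\'e duality complex of dimension $n$ (a \emph{$PD_n$-complex}) has a \emph{fundamental triple} $(G,\omega,\mu)$. Here $G$ is the fundamental group, $\omega$ is the orientation character, and $\mu\in H_n(G;\Z^\omega)$ is the image of the fundamental class. Hendriks \cite{He} showed that when $n=3$ the triple determines the oriented homotopy type.

Turaev \cite{Tu} determined which triples occur in dimension $3$, and deduced that free product decompositions of $G$ come from connected sums. His criterion uses the \emph{Turaev map} $\nu$, recalled in Section \ref{sec:nec}. It assigns to $\mu$ a morphism $\nu(\mu)\colon F\to I$ in the stable category of $\Z[G]$-modules, where $I$ is the augmentation ideal. He conjectured that all three results extend to $PD_n$-complexes with $(n-2)$-connected universal cover. Baues and Bleile \cite{BB} established the classification. Bleile, Bokor and Hillman \cite{BBH} proved realization and splitting, in the following form. Throughout, $n\ge3$.

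\begin{maina}
Let $G$ be a finitely presentable group of type $FP_{n-1}$ such that $H^i(G;\Z[G])=0$ for $1<i<n$. Let $\omega\in H^1(G;\Z/2\Z)$ and $\mu\in H_n(G;\Z^\omega)$. Some $PD_n$-complex with $(n-2)$-connected universal cover has fundamental triple $(G,\omega,\mu)$ if and only if $\nu(\mu)$ is an isomorphism in the stable category.
\end{maina}

\begin{mainb}
Let $Z$ be a $PD_n$-complex with $(n-2)$-connected universal cover. Then $\pi_1(Z)$ is a non-trivial free product if and only if $Z$ has the oriented homotopy type of a non-trivial connected sum of two complexes of the same kind.
\end{mainb}

Our purpose is to give a simpler proof of Theorem A, and with it of Theorem B. In the stable category, $F$ represents the functor $H_{n-1}(G;-)$, while $I$ represents $H^1(G;-)$ modulo the classes which come from free modules. The morphism $\nu(\mu)$ represents cap product with $\mu$. So Turaev's condition is a form of duality in degree one, for all coefficients at once, and we use it in that form.

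The closest earlier arguments are that of \cite{BBH} and, for $n=3$, Wall's account \cite[\S2]{W04} of Turaev's proof and Hillman's version \cite[\S3]{Hi}, which does not prescribe $\mu$. We remove a step from each part of the proof.

\begin{itemize}
\item For necessity, $\nu(\mu)$ had to be identified with a map induced by the duality chain equivalence. In \cite{BBH} this is done by splitting off a top cell and computing with a diagonal approximation. We use only naturality of the cap product.
\item For sufficiency, all three accounts obtain duality on $H^0$ and $H^1$ indirectly, from the self-duality of the cap product on chains. Here these two duality maps are identity maps, up to sign. We also do without the homotopy systems and the realization theorem for chain complexes used in \cite{BBH}, and there is no division into cases.
\item For splitting, Turaev's condition passes to a free factor by restriction of coefficients. This replaces a change of rings followed by an analysis of torsion. The classification theorem is proved along the way instead of being quoted.
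\end{itemize}

The complex which we construct is essentially Turaev's, and he proved the second formula of (\ref{eq:rep}) below for $M=I$ (see \cite[Lemma 2.6]{W04}). For general $M$ it is a case of the description of stable homomorphisms by the transpose \cite{AB}. Lemma \ref{lem:split} is a standard argument from the homotopy theory of modules \cite{Hil}. Dimension shifting with cap products is familiar from the theory of duality groups \cite{BE}. The plan of proving uniqueness by constructing a map of degree one is also found in \cite{Tu}.

The principal structural result of \cite{BBH} has a short proof as well.

\begin{mainc}
Let $n$ be even and let $X$ be a $PD_n$-complex with $(n-2)$-connected universal cover. Suppose that $G=\pi_1(X)$ is virtually free, is not a non-trivial free product, and contains no finite dihedral group of order at least $4$. Unless $X\simeq S^n$ or $\mathbb{R}P^n$, the following hold: $G$ has two ends, $\widetilde X\simeq S^{n-1}$, the finite subgroups of $G$ have cohomological period dividing $n$, and if $X$ is orientable then $G\cong N\rtimes\Z$ with $N$ finite.
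\end{mainc}

(The arXiv version of \cite{BBH} proves the last conclusion in this form, although its introduction writes it as $G/G'\cong\Z$. The product of a circle and a lens space shows that $G/G'$ may have torsion.) Like \cite{BBH}, we start from Crisp's count of fixed ends \cite{Cr}. We then use the classical orbit count for finite rotation groups in place of the classification of groups with periodic cohomology.

Section \ref{sec:not} fixes notation. Sections \ref{sec:nec} and \ref{sec:suf} prove the two halves of Theorem A. Section \ref{sec:sum} proves Theorem B, and Section \ref{sec:vf} proves Theorem C.

\section{Notation and Preliminaries}\label{sec:not}

Let $G$ be finitely presentable, regard $\omega$ as a homomorphism $G\to\Z/2\Z$, and give $\Lambda=\Z[G]$ the involution $\bar g=(-1)^{\omega(g)}g^{-1}$. We write $\partial$ and $\delta$ for the connecting homomorphisms, in homology and cohomology, of the coefficient sequence
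\[
0\longrightarrow I\xrightarrow{\ \iota\ }\Lambda\xrightarrow{\ \aug\ }\Z\longrightarrow0 .
\]
Modules are left $\Lambda$-modules, and $\Hom$ and $\otimes$ are taken over $\Lambda$. The involution turns a module $M$ into a right module $M^\omega$, and turns $\Hom(M,\Lambda)$ into a left module $M^*$. It also identifies $\Lambda$ with its conjugate, so the twist on $\Z[G]$ which appears in the hypothesis of Theorem A in \cite{BBH} makes no difference. For $B$ finitely generated and projective there are natural isomorphisms
\begin{equation}\label{eq:dual}
M^\omega\otimes B\cong\Hom(B^*,M),\qquad (B^*)^\omega\otimes M\cong\Hom(B,M).
\end{equation}
The first sends $m\otimes b$ to $\varphi\mapsto\overline{\varphi(b)}m$, and the second sends $\varphi\otimes m$ to $b\mapsto\varphi(b)m$. The first, with $M=\Lambda$, identifies $B$ with $B^{**}$.

The morphisms $A\to M$ in the \emph{stable category} form the quotient $[A,M]$ of $\Hom(A,M)$ by the maps which factor through a projective module. For any epimorphism $R\to M$ with $R$ free,
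\begin{equation}\label{eq:stable}
[A,M]=\coker\big(\Hom(A,R)\to\Hom(A,M)\big).
\end{equation}

Spaces are connected $CW$-complexes with a single $0$-cell, and maps are based. We call $X$ \emph{admissible} if $\pi_1(X)$ is identified with $G$ and the universal cover $\widetilde X$ is $(n-2)$-connected. The classifying map $c\colon X\to K(G,1)$ is then $(n-1)$-connected, so it induces isomorphisms on homology and cohomology in degrees at most $n-2$, with any coefficients. By the Hurewicz theorem, $\pi_{n-1}(X)=H_{n-1}(\widetilde X)=H_{n-1}(X;\Lambda^\omega)$.

As in \cite{BBH}, $X$ is a \emph{$PD_n$-complex} with fundamental class $z\in H_n(X;\Z^\omega)$ if
\[
-\smallfrown z\colon H^i(X;M)\longrightarrow H_{n-i}(X;M^\omega)
\]
is bijective for all $i$ and $M$. Since $G$ is finitely presentable, $X$ is then finitely dominated \cite[Proposition 1.1]{W04}.

We use only formal properties of the cap product with a class $z$. It is natural, it commutes up to sign with connecting homomorphisms, it satisfies $1\smallfrown z=z$, and for $i=n$ it is evaluation on $z$. As $H^i(X;M)=\Ext^i(\Z,M)$ for $i\le1$, there is an exact sequence
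\begin{equation}\label{eq:low}
0\to H^0(X;M)\to\Hom(\Lambda,M)\xrightarrow{\ \iota^*\ }\Hom(I,M)\to H^1(X;M)\to0,
\end{equation}
in which $H^0(X;M)=\Hom(\Z,M)$ and $u\colon I\to M$ has image $[u]=u_*\delta(1)$. The properties just listed give
\begin{equation}\label{eq:cap}
t\smallfrown z=t_*z\quad\text{for }t\colon\Z\to M,\qquad\qquad
[u]\smallfrown z=\pm\,u_*\partial z\quad\text{for }u\colon I\to M,
\end{equation}
where the sign depends only on conventions.

\section{The Realization Condition and its Necessity}\label{sec:nec}

\begin{lemma}\label{lem:coker}
If $X$ is admissible and $R\to M$ is an epimorphism with $R$ free, then the sequence
\[
H_{n-1}(X;R^\omega)\longrightarrow H_{n-1}(X;M^\omega)\xrightarrow{\ c_*\ }H_{n-1}(G;M^\omega)\longrightarrow0
\]
is exact.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of $R\to M$. The cokernel of the first map is the kernel of $H_{n-2}(X;N^\omega)\to H_{n-2}(X;R^\omega)$. It is therefore unchanged when $X$ is replaced by $K(G,1)$, and $H_{n-1}(G;R^\omega)=0$.
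\end{proof}

Suppose that $G$ is of type $FP_{n-1}$. Being finitely presentable, it has a $K(G,1)$-complex $K$ whose $(n-1)$-skeleton is finite \cite[VIII.7]{Br}. The skeleta which arise in this way are precisely the finite admissible complexes of dimension at most $n-1$. Let $L$ be any one of them, and put
\[
C_i=C_i(\widetilde L),\qquad F=\coker(C_{n-2}^*\to C_{n-1}^*).
\]
By (\ref{eq:dual}), an $(n-1)$-chain of $L$ with coefficients in $M^\omega$ is a homomorphism $C_{n-1}^*\to M$, and it is a cycle exactly when it factors through $F$. Together with Lemma \ref{lem:coker} and (\ref{eq:stable}), this gives identifications, natural in $M$,
\begin{equation}\label{eq:rep}
H_{n-1}(L;M^\omega)=\Hom(F,M),\qquad H_{n-1}(G;M^\omega)=[F,M].
\end{equation}

Let $\mu\in H_n(G;\Z^\omega)$ be represented by $1\otimes x$, with $x\in C_n(\widetilde K)$. By definition \cite{Tu,BBH}, $\nu(\mu)\in[F,I]$ is the class of $\varphi\mapsto\overline{\varphi(dx)}$. Under (\ref{eq:dual}) this homomorphism is the cycle $1\otimes dx$, which represents $\partial\mu$. Thus
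\[
\nu(\mu)=\partial\mu\ \in\ H_{n-1}(G;I^\omega)=[F,I].
\]

\begin{cor}\label{cor:yoneda}
For any choice of $L$, the morphism $\nu(\mu)$ is a stable isomorphism if and only if
\[
[I,M]\longrightarrow H_{n-1}(G;M^\omega),\quad u\longmapsto u_*\partial\mu,\quad\text{is bijective for every module }M.\tag{$*$}
\]
\end{cor}

\begin{proof}
By (\ref{eq:rep}), this is the map $[I,M]\to[F,M]$ given by composition with $\nu(\mu)$. Apply Yoneda's lemma.
\end{proof}

\begin{prop}\label{prop:nec}
The fundamental triple of an admissible $PD_n$-complex satisfies $(*)$.
\end{prop}

\begin{proof}
Let $X$ be the complex and let $R\to M$ be an epimorphism with $R$ free. Duality gives an isomorphism
\[
\coker\big(H^1(X;R)\to H^1(X;M)\big)\ \cong\ \coker\big(H_{n-1}(X;R^\omega)\to H_{n-1}(X;M^\omega)\big).
\]
The left side is $[I,M]$, by (\ref{eq:stable}) and (\ref{eq:low}), since the maps in the image of $\iota^*$ factor through $\Lambda$. The right side is $H_{n-1}(G;M^\omega)$, by Lemma \ref{lem:coker}. By (\ref{eq:cap}), the isomorphism is $u\mapsto\pm u_*\partial\mu$.
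\end{proof}

\section{Sufficiency of the Condition}\label{sec:suf}

Let $G$ satisfy the hypotheses of Theorem A, and let $\mu$ satisfy $(*)$.

\begin{lemma}\label{lem:split}
We may choose $L$, and a representative $h\colon F\to I$ of $\partial\mu$, so that $h$ has a right inverse $s$ and $P=\ker h$ is finitely generated and projective.
\end{lemma}

\begin{proof}
Start with any $L$ and $h$, and choose an epimorphism $p\colon\Lambda^r\to I$. Wedging $r$ copies of $S^{n-1}$ onto $L$ replaces $F$ by $F\oplus\Lambda^r$, and $h$ by $(h,0)$, which is stably equal to $(h,p)$. So we may assume that $h$ is onto.

Let $g$ be a stable inverse of $h$. Then $1-hg$ factors through a projective module, and so equals $hk$ for some $k\colon I\to F$. Put $s=g+k$, so that $hs=1$ and $F=sI\oplus P$. As the projection $h$ is a stable isomorphism, $P$ is stably zero, that is, projective. It is finitely generated because $F$ is.
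\end{proof}

Given any such $(L,h,s)$, write $F=I\oplus P$, with $s$ the inclusion of $I$ and $h$ the projection onto $I$. Then
\[
j=\iota\oplus1\colon F\longrightarrow\Lambda\oplus P
\]
is injective, with cokernel $\Z$. Let $e\in(\Lambda\oplus P)^*$ be the first projection. The dual of $j$ is a homomorphism
\[
d\colon\Lambda e\oplus P^*\longrightarrow F^*=H_{n-1}(\widetilde L)=\pi_{n-1}(L).
\]

Let $E$ be a free module of countably infinite rank. Then $P^*\oplus E$ is free, by the Eilenberg swindle. Wedge onto $L$ an $(n-1)$-sphere for each basis element of $E$, so that $\pi_{n-1}$ becomes $F^*\oplus E$. Attach $n$-cells along the images under $d\oplus1_E$ of any basis of $P^*\oplus E$, and call the result $Y$. Finally, put
\[
X=Y\cup_\alpha e^n,\qquad\text{where }\alpha=d(e).
\]
Then $X$ is admissible. Its equivariant chain complex is the direct sum of the contractible complex $E\xrightarrow{1}E$, which we may ignore, and the complex of finitely generated projective modules
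\[
\Lambda e\oplus P^*\xrightarrow{\ d\ }C_{n-1}\longrightarrow\cdots\longrightarrow C_0 .
\]
The dual of the first arrow is the composite of $C_{n-1}^*\twoheadrightarrow F$ with $j$.

\begin{prop}\label{prop:suf}
The chain $1\otimes e$ represents a class $z\in H_n(X;\Z^\omega)$ with $c_*z=\mu$, and $X$ is a $PD_n$-complex with fundamental class $z$.
\end{prop}

\begin{proof}
By (\ref{eq:dual}) and (\ref{eq:rep}), the groups $H_n(X;M^\omega)$ and $H_{n-1}(X;M^\omega)$ are the kernel and cokernel of $j^*\colon\Hom(\Lambda\oplus P,M)\to\Hom(I\oplus P,M)$. Cancelling $P$ leaves an exact sequence
\begin{equation}\label{eq:top}
0\to H_n(X;M^\omega)\to\Hom(\Lambda,M)\xrightarrow{\ \iota^*\ }\Hom(I,M)\to H_{n-1}(X;M^\omega)\to0 .
\end{equation}
For $M=\Z$ the chain $1\otimes e$ corresponds to $\aug$, so it is a cycle. It lifts to $1_\Lambda$, whose boundary is $\iota$. Hence $\partial z$ is represented in (\ref{eq:top}) by $1_I$. In other words, $\partial z$ is the image of $h\in H_{n-1}(L;I^\omega)$. Therefore $\partial c_*z=\partial\mu$, and $c_*z=\mu$ because $H_n(G;\Lambda^\omega)=0$.

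It remains to show that $-\smallfrown z$ is bijective on $H^i(X;M)$. As $X$ has dimension $n$, we may assume that $0\le i\le n$.

\emph{Degrees $0$ and $1$.} Compare (\ref{eq:low}) with (\ref{eq:top}). Since $z$ is represented by $\aug$ and $\partial z$ by $1_I$, the formulae (\ref{eq:cap}) say that $-\smallfrown z$ is, up to sign, the identity map of $\ker\iota^*$ and of $\coker\iota^*$.

\emph{Degree $n$.} By (\ref{eq:dual}), $H^n(X;M)=(\coker j)^\omega\otimes M$. Evaluation on $z$ maps this to $\Z^\omega\otimes M=H_0(X;M^\omega)$ by means of the isomorphism $\coker j\to\Z$ induced by $\aug\circ\,e$.

\emph{Degrees $1<i<n$.} In this range $H^i(X;\Lambda)=0$. For $i<n-1$ this is the hypothesis on $G$, and for $i=n-1$ it is the injectivity of $j$. Take an exact sequence $0\to N\to R\to M\to0$ with $R$ free. Then $H^i(X;R)=0$, since the chain modules are finitely generated, and $H_{n-i}(X;R^\omega)=0$, since $X$ is admissible. So the connecting homomorphisms give
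\begin{align*}
H^i(X;M)&\cong\ker\big(H^{i+1}(X;N)\to H^{i+1}(X;R)\big),\\
H_{n-i}(X;M^\omega)&\cong\ker\big(H_{n-i-1}(X;N^\omega)\to H_{n-i-1}(X;R^\omega)\big).
\end{align*}
Thus duality for all modules in degree $i+1$ implies duality for all modules in degree $i$, and we descend from degree $n$.
\end{proof}

Corollary \ref{cor:yoneda} and Propositions \ref{prop:nec} and \ref{prop:suf} prove Theorem A.

\section{Connected Sums}\label{sec:sum}

Let $Z$ be an admissible $PD_n$-complex with fundamental class $[Z]$ and fundamental triple $(G,\omega,\mu)$. Being finitely dominated, $Z$ is homotopy equivalent to a complex with finite skeleta \cite[Theorem A]{W65}, so $G$ is of type $FP_{n-1}$. For $1<i<n$, the group $H^i(G;\Lambda)$ embeds in $H^i(Z;\Lambda)\cong H_{n-i}(\widetilde Z)=0$. By Proposition \ref{prop:nec}, the construction of Section \ref{sec:suf} therefore applies to $(G,\omega,\mu)$. The next result recovers the classification theorem of \cite{He,BB} for these complexes.

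\begin{prop}\label{prop:unique}
Let $X$ be constructed from any $(L,h,s)$ as in Lemma \ref{lem:split}. There is a homotopy equivalence $f\colon X\to Z$ which induces the identity of $G$ and has $f_*z=[Z]$.
\end{prop}

\begin{proof}
As $\dim L<n$, there is a map $f\colon L\to Z$ inducing the identity of $G$. Under (\ref{eq:rep}), $1_F$ is the cycle $\theta=\sum\sigma^*\otimes\sigma$. Here $\sigma$ runs over the $(n-1)$-cells of $L$, and the $\sigma^*\in F$ are the images of the dual basis of $C_{n-1}^*$. The classes $f_*\theta$ and $s_*\partial[Z]$ in $H_{n-1}(Z;F^\omega)$ have images $1_F$ and $sh$ in $H_{n-1}(G;F^\omega)=[F,F]$. These are equal, since $1_F-sh$ factors through $P$. Lemma \ref{lem:coker}, applied to $C_{n-1}^*\to F$, now gives
\[
s_*\partial[Z]-f_*\theta=\sum\sigma^*\otimes\gamma_\sigma\qquad\text{with }\gamma_\sigma\in\pi_{n-1}(Z).
\]
Alter $f$ on each cell $\sigma$ by $\gamma_\sigma$. Then $f_*\theta=s_*\partial[Z]$, and so by naturality
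\[
f_*v=(vs)_*\partial[Z]\qquad\text{for all }v\in\Hom(F,M)=H_{n-1}(L;M^\omega).
\]

If $v=d(a)=aj$, with $a\in(\Lambda\oplus P)^*$, then $vs$ factors through $\iota$. Since $\iota_*\partial=0$, we get $f_*v=0$ in $\pi_{n-1}(Z)$. Hence $f$ extends over $X$, with the added spheres sent to the base point.

Taking $v=h$ gives $\partial f_*z=\partial[Z]$, so $[Z]-f_*z$ comes from $H_n(Z;\Lambda^\omega)=H_n(\widetilde Z)$. The Hurewicz map $\pi_n(Z)\to H_n(\widetilde Z)$ is onto, because $\widetilde Z$ is $(n-2)$-connected. We may therefore alter $f$ on $e^n$ so that $f_*z=[Z]$.

For $i\le1$ the map $f$ induces an isomorphism on $H^i(-;\Lambda)$, and hence, by duality, on $H_{n-i}$ of the universal covers. These have no other reduced homology, so $f$ is a homotopy equivalence.
\end{proof}

Recall Wall's definition of connected sum \cite{W67}. For $k=1,2$, write the $PD_n$-complex $X_k$ as $Y_k\cup_{\alpha_k}e^n$, where $e^n$ carries the fundamental class and $H^i(Y_k;M)=0$ for all $i\ge n$ and all $M$. (If $n>3$, such a $Y_k$ is homotopy equivalent to an $(n-1)$-complex \cite[Theorem E]{W65}.) Then
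\[
X_1\#X_2=(Y_1\vee Y_2)\cup_{\alpha_1+\alpha_2}e^n .
\]
The decomposition $X=Y\cup_\alpha e^n$ of Section \ref{sec:suf} is of this kind, since $C_{n-1}^*\to P$ is onto.

\begin{proof}[Proof of Theorem B]
A simply connected admissible $PD_n$-complex is a homotopy sphere, by duality. So a non-trivial connected sum gives a non-trivial free product, by van Kampen's theorem.

Conversely, let $G=G_1*G_2$ with both factors non-trivial, and use a subscript $k$ for objects belonging to $G_k$. Retracts inherit finite presentability and type $FP_{n-1}$ \cite{Al}, so each $G_k$ has these properties. In degrees at least $2$, the homology and cohomology of $G$ are the direct sums of those of the factors. In particular $\mu=\mu_1+\mu_2$. Also $H^i(G_k;\Lambda_k)=0$ for $1<i<n$, since $\Lambda_k$ is a direct summand of $\Lambda$ as a $\Lambda_k$-module.

We have $I=\bigoplus_k\Lambda\otimes_{\Lambda_k}I_k$, and free $\Lambda$-modules are free over $\Lambda_k$. By (\ref{eq:stable}), the bijection in $(*)$ is therefore the direct sum of the two maps
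\[
[I_k,M]_{\Lambda_k}\longrightarrow H_{n-1}(G_k;M^{\omega_k}),\qquad u\longmapsto u_*\partial\mu_k ,
\]
and so both are bijective. Every $G_k$-module is the restriction of a $G$-module, on which the other factor acts trivially. Hence $\mu_k$ satisfies $(*)$.

Choose $(L_k,h_k,s_k)$ by Lemma \ref{lem:split}, and let $X_k=Y_k\cup_{\alpha_k}e^n$ be the resulting $PD_n$-complex. For $L=L_1\vee L_2$ we have $F=\bigoplus_k\Lambda\otimes_{\Lambda_k}F_k$. The induced map $h=h_1\oplus h_2$ represents $\partial\mu$, has right inverse $s=s_1\oplus s_2$, and has kernel $\bigoplus_k\Lambda\otimes_{\Lambda_k}P_k$. Apply the construction to $(L,h,s)$, using the unions of the bases chosen for the two factors. This gives $Y=Y_1\vee Y_2$ and $\alpha=\alpha_1+\alpha_2$, so $X=X_1\#X_2$. By Proposition \ref{prop:unique}, $X$ has the oriented homotopy type of $Z$.
\end{proof}

\section{Virtually Free Groups in Even Dimensions}\label{sec:vf}

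Let $n$ be even and let $X$ be an admissible $PD_n$-complex with $G$ virtually free. By Proposition \ref{prop:unique} we may assume that $X$ has dimension $n$. We write $\widehat H$ for Tate cohomology.

Suppose first that $G$ is finite. By duality $\widetilde X\simeq S^n$, and $\ker\omega$ acts trivially on $H_n(\widetilde X)$. For a cyclic subgroup $S$ of $\ker\omega$, dimension shifting along the chains of $\widetilde X$ gives $\Z/|S|\Z=\widehat H^0(S;\Z)\cong\widehat H^{n+1}(S;\Z)=0$. So $\omega$ is injective. If $G=1$ then $X\simeq S^n$. If $|G|=2$ then $I$ is not projective, so $(*)$ forces $\mu$ to be the non-zero element of $H_n(G;\Z^\omega)\cong\Z/2\Z$. The same applies to $\mathbb{R}P^n$, and so $X\simeq\mathbb{R}P^n$ by Proposition \ref{prop:unique}.

From now on $G$ is infinite. Then $H_n(\widetilde X)=0$, so $\Pi=H_{n-1}(\widetilde X)$ is the quotient of the module of $(n-1)$-cycles by a free module. Dimension shifting gives
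\begin{equation}\label{eq:tate}
\widehat H^i(S;\Z)\cong\widehat H^{i+n}(S;\Pi)\qquad\text{for all $i$ and all finite }S\le G.
\end{equation}

The group $G$ acts without inversions on a locally finite tree $T$, with finite stabilizers and finite quotient \cite[IV.1.9]{DD}. After collapsing edges we may assume that $T$ is \emph{reduced}: if adjacent vertices $v,w$ lie in different orbits, then $G_v\cap G_w$ is proper in both $G_v$ and $G_w$. Let $\mathcal E$ be the space of ends of $T$, and write $\Phi(U)$ for the group of locally constant functions $U\to\Z$. Then $H^1(G;\Lambda)\cong H^1_c(T;\Z)\cong\Phi(\mathcal E)/\Z$. By duality, $\Pi$ is $\Phi(\mathcal E)/\Z$ with the action twisted by the sign $(-1)^\omega$.

The following count is due to Crisp \cite{Cr}. We include a proof.

\begin{lemma}\label{lem:ends}
An element $g\in G$ of prime order $p$ fixes exactly two ends if $\omega(g)=0$, and none otherwise.
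\end{lemma}

\begin{proof}
Let $S=\langle g\rangle$, and let $q(M)=|\widehat H^0(S;M)|/|\widehat H^1(S;M)|$ be the Herbrand quotient, which is multiplicative in short exact sequences. As $n$ is even, (\ref{eq:tate}) gives $q(\Pi)=q(\Z)=p$. Twisting by a non-trivial sign interchanges $\widehat H^0$ and $\widehat H^1$. So $q(\Phi(\mathcal E))$ is defined, and equals $p^2$ if $\omega(g)=0$ and $1$ otherwise.

Restriction $\Phi(\mathcal E)\to\Phi(\mathcal E^g)$ to the fixed ends is onto. Its kernel is the direct sum of the groups $\Phi(\mathcal E_b)$, where $b$ runs over the branches of $T$ which leave the fixed subtree $T^g$, and $\mathcal E_b$ is the set of ends in $b$. Since $S$ permutes these branches freely, the kernel has trivial Tate cohomology. Thus $\widehat H^1(S;\Phi(\mathcal E))=0$ and $\widehat H^0(S;\Phi(\mathcal E))=\Phi(\mathcal E^g)/p\Phi(\mathcal E^g)$. It follows that $\mathcal E^g$ is finite and $q(\Phi(\mathcal E))=p^{|\mathcal E^g|}$.
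\end{proof}

Call an element of prime order in $\ker\omega$ a \emph{rotation}, and call its two fixed ends its \emph{poles}.

\begin{lemma}\label{lem:poles}
If a finite subgroup $S$ of $G$ has at most one involution, then all rotations in $S$ have the same poles.
\end{lemma}

\begin{proof}
We may assume that $1\ne S\le\ker\omega$. If $S$ has an involution, it is central. Every other rotation in $S$ then permutes the two poles of the involution and, having odd order, fixes both.

Suppose that $m=|S|$ is odd. A non-trivial element of $S$ commutes with a rotation among its powers, so by the same reasoning it fixes exactly two ends. Consider the $S$-orbits of ends with non-trivial stabilizer, and let $m_1,\dots,m_r\ge3$ be the orders of these stabilizers. Counting pairs consisting of a non-trivial element and a fixed end gives
\[
\sum_{k=1}^r\Big(1-\frac1{m_k}\Big)=2-\frac2m .
\]
Each summand lies in $[\frac23,1)$ and the total lies in $(1,2)$, so $r=2$. Then $1/m_1+1/m_2=2/m$, whence $m_1=m_2=m$. Thus $S$ fixes two ends.
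\end{proof}

\begin{proof}[Proof of Theorem C]
We first show that $G$ has two ends. If some edge stabilizer is trivial, then $G\cong\Z$, since $T$ is reduced and $G$ is not a non-trivial free product. So assume that all edge stabilizers are non-trivial. Two distinct involutions in a finite group generate a dihedral group of order at least $4$. Hence each vertex stabilizer has at most one involution.

Let $v,w$ be adjacent vertices and let $g\in G_v\cap G_w$ have prime order. We claim that $g$ is a rotation. This is clear unless $g$ is an involution. In that case $g$ is the only involution of $G_v$ and of $G_w$, so it commutes with both groups and with every $x\in G$ such that $xv=w$. Such an $x$ moves $v$ an odd distance, so it fixes no vertex and has infinite order. If there is no such $x$, then $\langle G_v,G_w\rangle$ is infinite, because $T$ is reduced. In either case the centralizer of $g$ is infinite. As it acts on $T^g$ with finite stabilizers, $T^g$ is infinite and contains a ray. The claim now follows from Lemma \ref{lem:ends}.

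By the claim and Lemma \ref{lem:poles}, each vertex stabilizer determines a single pair of poles, and adjacent vertices determine the same pair. Since $T$ is connected, this pair is independent of the vertex, and so is $G$-invariant. As $T/G$ is finite, all of $T$ lies within a bounded distance of the line joining the two poles. Hence $T$ and $G$ have two ends.

It follows that $\Pi\cong\Z$ and $\widetilde X\simeq S^{n-1}$. For a non-trivial finite cyclic subgroup $S$, (\ref{eq:tate}) gives $\widehat H^0(S;\Pi)\ne0$. So elements of finite order act trivially on $\Pi$. For any finite subgroup $S$, (\ref{eq:tate}) now gives $\widehat H^n(S;\Z)\cong\Z/|S|\Z$, so $S$ has cohomological period dividing $n$ \cite[VI.9.1]{Br}.

Finally, let $\omega=0$. An element interchanging the two ends would reflect the line between them. It would then have finite order and act by $-1$ on $\Pi=\Phi(\mathcal E)/\Z$, which is impossible. So $G$ acts on the line by translations, with finite kernel $N$, and $G\cong N\rtimes\Z$.
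\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} J. M. Alonso, \emph{Finiteness conditions on groups and quasi-isometries}, J. Pure Appl. Algebra 95 (1994), 121--129.

\bibitem{AB} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. 94 (1969).

\bibitem{BB} H. J. Baues and B. Bleile, \emph{Poincar\'e duality complexes in dimension four}, Algebr. Geom. Topol. 8 (2008), 2355--2389.

\bibitem{BE} R. Bieri and B. Eckmann, \emph{Groups with homological duality generalizing Poincar\'e duality}, Invent. Math. 20 (1973), 103--124.

\bibitem{BBH} B. Bleile, I. Bokor and J. A. Hillman, \emph{Poincar\'e duality complexes with highly connected universal cover}, Algebr. Geom. Topol. 18 (2018), 3749--3788. Our comparisons are with arXiv:1605.00096.

\bibitem{Br} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Cr} J. Crisp, \emph{The decomposition of 3-dimensional Poincar\'e complexes}, Comment. Math. Helv. 75 (2000), 232--246.

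\bibitem{DD} W. Dicks and M. J. Dunwoody, \emph{Groups Acting on Graphs}, Cambridge University Press, 1989.

\bibitem{He} H. Hendriks, \emph{Obstruction theory in 3-dimensional topology: an extension theorem}, J. London Math. Soc. (2) 16 (1977), 160--164.

\bibitem{Hi} J. A. Hillman, \emph{Indecomposable $PD_3$-complexes}, Algebr. Geom. Topol. 12 (2012), 131--153.

\bibitem{Hil} P. Hilton, \emph{Homotopy Theory and Duality}, Gordon and Breach, 1965.

\bibitem{Tu} V. G. Turaev, \emph{Three-dimensional Poincar\'e complexes: homotopy classification and splitting}, Math. USSR Sbornik 67 (1990), 261--282.

\bibitem{W65} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965), 56--69.

\bibitem{W67} C. T. C. Wall, \emph{Poincar\'e complexes: I}, Ann. of Math. 86 (1967), 213--245.

\bibitem{W04} C. T. C. Wall, \emph{Poincar\'e duality in dimension 3}, Geom. Topol. Monogr. 7 (2004), 1--26.

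\end{thebibliography}

\end{document}
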